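\documentclass[12pt,reqno]{amsart}
\usepackage[left=0.9in,right=0.9in,top=1in,bottom=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Def}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cp}{\mathcal{P}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title[Volterra rough paths by integration by parts]
{Volterra rough paths by integration by parts:\\
a short construction for fractional Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harang, Tindel and Wang constructed the second order Volterra rough path with
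kernel $(t-s)^{-\gamma}$ above a fractional Brownian motion with $H>\frac12$ and
above a Brownian motion. We give a short proof of their theorem for the full
range of parameters. A Stieltjes integration by parts reduces the Volterra
bounds and the convolutional Chen relation to one estimate on one ordinary path.
That estimate is Young's inequality when $H>\frac12$, and it follows from the
Burkholder--Davis--Gundy inequality when $H=\frac12$. The proof uses no Malliavin
calculus, Volterra sewing lemma or Garsia--Rodemich--Rumsey inequality.
\end{abstract}

\maketitle

\section{Introduction}

A system with memory is often described by a Volterra equation
\begin{equation}\label{eq:volterra}
y_t=y_0+\int_0^t k(t,r)\,\sigma(y_r)\,dx_r,\qquad t\in[0,T],
\end{equation}
where the kernel $k$ weights the past and the signal $x$ is a sample path of a
stochastic process. This article concerns the kernel $k(t,r)=(t-r)^{-\gamma}$,
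familiar from rough volatility, and signals which are $\alpha$-H\"older for some
$\alpha>\gamma$.

Pathwise approaches to \eqref{eq:volterra} were developed for regular kernels in
\cite{DT}, and for singular ones by paracontrolled calculus \cite{PT} and by
regularity structures \cite{BFGMS}. Harang and Tindel \cite{HT} treat the first
argument of $k$ as a separate variable $\tau$. When $\alpha-\gamma>\frac13$, they
solve \eqref{eq:volterra} from the two formal integrals
\begin{equation}\label{eq:formal}
\bz^{1,\tau}_{ts}=\int_s^t k(\tau,r)\,dx_r,\qquad
\bz^{2,\tau}_{ts}=\int_s^t k(\tau,r)\,\bz^{1,r}_{rs}\otimes dx_r ,
\end{equation}
provided these satisfy a convolutional Chen relation and certain singular
H\"older bounds. Higher orders are treated in \cite{HTW2,BK}. For recent work on
the associated signatures see \cite{HHPT,AFT,CHPP}.

Harang, Tindel and Wang \cite{HTW} proved that these requirements hold for a
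fractional Brownian motion with $H>\frac12$ and $\gamma<2H-1$, and for a Brownian
motion with $\gamma<\frac12$. We know of no other proof of this theorem. Theirs
has two main components.
\begin{description}
\item[Analytic component] A Garsia--Rodemich--Rumsey (GRR) inequality for
Volterra norms, together with the estimates on convolution products that come
from the Volterra sewing lemma.
\item[Probabilistic component] Moment bounds for $\bz^1$, $\bz^2$ and their
increments in $\tau$. These rely on Malliavin calculus and on the equivalence of
moments in a Wiener chaos.
\end{description}
Two observations allow us to do without both.
\begin{enumerate}[wide, labelwidth=!, labelindent=0pt, label=(\roman*)]
\item \emph{The variable $\tau$ needs no probability.} Both objects in
\eqref{eq:formal} have the form $\int_s^t k(\tau,r)\,df_r$ with $f$ independent
of $\tau$. After an integration by parts, all the Volterra bounds follow from a
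bound on $|f_t-f_r|$.
\item \emph{The past has bounded variation.} The same formula shows that
$r\mapsto\bz^{1,r}_{us}$ has bounded variation for $r\ge u$, up to and including
the singular point $r=u$. The convolution product is therefore a
Riemann--Stieltjes integral. So is the dependence of $\bz^2$ on its base point
$s$.
\end{enumerate}
All that is left to construct is the single path $I=\int Z\otimes dx$, where
$Z_t=\bz^{1,t}_{t0}$. It is a Young integral for $H>\frac12$ and an It\^o integral
for $H=\frac12$.

Several ingredients have appeared before. A pathwise construction of $\bz^1$, by
sewing, is given in \cite{HT} and recalled in \cite[Remark 4.12]{HTW}. Our
integration by parts is the Marchaud type formula of fractional calculus
\cite{SKM}. The Young condition $2\alpha-\gamma>1$ is the case $n=1$ of a
condition in \cite{HTW2}. Taking $\int Z\,dW$ as the stochastic input and letting
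the kernel act deterministically is the point of view of \cite{BFGMS}. Bounds on
that It\^o integral like the one we need are known \cite{BFGMS,BFG,FT}, and we
prove ours by a variant of Kolmogorov's dyadic argument
\cite[Theorem 3.1]{FH}. Our contribution is the explicit passage from $I$ to the
Volterra rough path, Proposition \ref{prop:lift}.

Section \ref{sec:prelim} fixes the notation and states the theorem. Section
\ref{sec:lift} contains the deterministic construction, which is applied to
fractional Brownian motion in Section \ref{sec:fbm} and to Brownian motion in
Section \ref{sec:bm}. The GRR inequality of \cite{HTW} is of separate interest,
so Appendix \ref{app} gives a short proof of it too, with a correction to one of
its two bounds. The appendix is not used elsewhere. All references to statements
of \cite{HTW} are to the arXiv version of February 2022.

\section{Preliminary results}\label{sec:prelim}

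\subsection{Volterra norms and Stieltjes integrals}
Throughout, $T>0$ and $0<\gamma<\alpha<1$, and we set $\rho=\alpha-\gamma$.

\begin{notation}
Let $\Delta_n=\{0\le s_1<\dots<s_n\le T\}$. For a path $f$ we write
$f_{ts}=f_t-f_s$, while $\|f\|_\alpha$ is its H\"older seminorm and
$\Var(f;J)$ is its total variation on $J$. For a function
$(s,t,\tau)\mapsto\bz^\tau_{ts}$ we set
\[
\bz^{\tau\tau'}_{ts}=\bz^\tau_{ts}-\bz^{\tau'}_{ts},\qquad
\delta_u\bz^\tau_{ts}=\bz^\tau_{ts}-\bz^\tau_{tu}-\bz^\tau_{us}.
\]
Sums over $[v,w]\in\cp$ run over the intervals of a partition $\cp$ with mesh
$|\cp|$. We call $(\eta,\zeta)$ \emph{admissible} if
\[
1-\alpha<\eta\le1\qquad\text{and}\qquad 0\le\zeta\le\rho\wedge\eta .
\]
Outside the appendix, the constants in $\lesssim$ do not depend on
$(\eta,\zeta)$.
\end{notation}

\begin{Def}\label{def:norms}
For $\beta>\gamma$ and $h=t-s$, define the weights
\begin{align*}
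\psi^1_{(\beta,\gamma)}(\tau,t,s)&=h^\beta(a\vee h)^{-\gamma},
&&\text{where } a=\tau-t,\\
\psi^{1,2}_{(\beta,\gamma,\eta,\zeta)}(\tau,\tau',t,s)
&=b^\eta a^{\zeta-\eta}h^\beta(a\vee h)^{-\gamma-\zeta},
&&\text{where } a=\tau'-t,\ b=\tau-\tau'.
\end{align*}
The Volterra norm is
$\|\bz\|_{(\beta,\gamma,\eta,\zeta)}=\|\bz\|_{(\beta,\gamma),1}
+\|\bz\|_{(\beta,\gamma,\eta,\zeta),1,2}$, with
\[
\|\bz\|_{(\beta,\gamma),1}
=\sup_{\Delta_3}\frac{|\bz^\tau_{ts}|}{\psi^1_{(\beta,\gamma)}(\tau,t,s)},\qquad
\|\bz\|_{(\beta,\gamma,\eta,\zeta),1,2}
=\sup_{\Delta_4}
\frac{|\bz^{\tau\tau'}_{ts}|}{\psi^{1,2}_{(\beta,\gamma,\eta,\zeta)}(\tau,\tau',t,s)} .
\]
The norms of $\delta\bz$ use the same weights, with an additional supremum over
$u\in(s,t)$.
\end{Def}

These are the norms of \cite{HTW}, because
$[a^{-\gamma}h^\beta]\wedge h^{\beta-\gamma}=h^\beta(a\vee h)^{-\gamma}$.

\begin{remark}\label{rem:weights}
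Replacing $\beta$ by $\beta+\theta$ multiplies both weights by $h^\theta$.
Moreover, if $\zeta\le\eta\wedge(\beta-\gamma)$, both weights are nondecreasing
in $h$ and nonincreasing in $a$. They can then only decrease when $[s,t]$ is
replaced by a subinterval, so
$\|\delta\bz\|_{(\beta,\gamma,\eta,\zeta)}\le3\|\bz\|_{(\beta,\gamma,\eta,\zeta)}$.
\end{remark}

With $(y\otimes x)^{ij}=y^ix^j$, the convolution product of \cite{HT,HTW} is the
following limit over partitions of $[u,t]$:
\begin{equation}\label{eq:conv}
\bz^{1,\tau}_{tu}\ast\bz^{1,\cdot}_{us}
=\lim_{|\cp|\to0}\sum_{[v,w]\in\cp}\bz^{1,v}_{us}\otimes\bz^{1,\tau}_{wv}.
\end{equation}
We will obtain its existence from the classical facts below, applied coordinate
by coordinate.

\begin{lemma}\label{lem:stieltjes}
Let $f,g,y$ be continuous on $[s,t]$, with $g$ and $y$ of bounded variation. Then
the sums $\sum g_vf_{wv}$ converge to a limit $\int_s^tg\,df$, and
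\begin{gather}
\int_s^t g\,df=g_sf_{ts}+\int_s^tf_{tr}\,dg_r,\qquad
\Big|\int_s^t f_{tr}\,dg_r\Big|\le\Var(g;[s,t])\sup_{r\in[s,t]}|f_{tr}|,
\label{eq:ibp}\\
\int_s^t y_r\,d\Big(\int_s^r g\,df\Big)=\int_s^t yg\,df. \label{eq:assoc}
\end{gather}
\end{lemma}

\begin{proof}
Summation by parts gives $\sum g_vf_{wv}=g_sf_{ts}+\sum g_{wv}f_{tw}$, which
yields \eqref{eq:ibp}. By \eqref{eq:ibp} on each $[v,w]$, the Riemann sums for the
two sides of \eqref{eq:assoc} differ by at most
$\|y\|_\infty\Var(g;[s,t])\sup_{|r-r'|\le|\cp|}|f_{rr'}|$, which tends to $0$.
\end{proof}

\subsection{Statement of the theorem}
Let $X$ be an $m$-dimensional fractional Brownian motion with Hurst parameter
$H\in[\frac12,1)$. The Wiener integral against each coordinate is an isometry from
a Hilbert space $\ch$ into $L^2(\Omega)$. For $H=\frac12$ we have
$\ch=L^2([0,T])$. For $H>\frac12$, $\ch$ is the completion of the step functions
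for
\[
\|\phi\|_\ch^2=H(2H-1)\iint_{[0,T]^2}\phi_v\phi_w|v-w|^{2H-2}\,dv\,dw .
\]
In \cite[Definitions 4.2, 4.6, 5.1 and 5.3]{HTW} the integrals \eqref{eq:formal}
are understood as follows.

\begin{Def}\label{def:stoch}
For $s<t\le\tau$, $\bz^{1,\tau}_{ts}$ is the Wiener integral of
$(\tau-\cdot)^{-\gamma}\mathbf 1_{[s,t]}$. For $(s,t,\tau)\in\Delta_3$ we set
\[
\bz^{2,\tau,i,j}_{ts}=\int_s^tY^i_r\,dX^j_r,\qquad
Y_r=(\tau-r)^{-\gamma}\,\bz^{1,r}_{rs}.
\]
If $H=\frac12$, this is an It\^o integral. If $H>\frac12$ and $i\ne j$, it is a
Wiener integral conditionally on $X^i$. If $H>\frac12$ and $i=j$, it is a
Stratonovich integral, namely the limit in probability of
\begin{equation}\label{eq:strato}
\sum_{[v,w]\in\cp}\frac{X^i_{wv}}{w-v}\int_v^wY^i_r\,dr .
\end{equation}
\end{Def}

The next statement contains Propositions 4.11, 4.13--4.16, 5.6 and 5.7 of
\cite{HTW}.

\begin{theorem}\label{thm:main}
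Assume that $H>\frac12$ and $0<\gamma<2H-1$, or that $H=\frac12$ and
$0<\gamma<\frac12$. Then $\bz^1$ and $\bz^2$ have versions which are continuous on
$\{0\le s\le t\le\tau\le T\}$ and have the following properties.
\begin{enumerate}[wide, labelwidth=!, labelindent=0pt, label=\emph{(\roman*)}]
\item Almost surely, for all $s\le u\le t\le\tau$, the limit \eqref{eq:conv}
exists and
\begin{equation}\label{eq:chen}
\delta_u\bz^{1,\tau}_{ts}=0,\qquad
\delta_u\bz^{2,\tau}_{ts}=\bz^{1,\tau}_{tu}\ast\bz^{1,\cdot}_{us}.
\end{equation}
\item For every $\alpha\in(\gamma,H)$, the random variable
\[
\sup_{(\eta,\zeta)\text{ admissible}}\Big(\|\bz^1\|_{(\alpha,\gamma,\eta,\zeta)}
+\|\bz^2\|_{(2\rho+\gamma,\gamma,\eta,\zeta)}
+\|\delta\bz^2\|_{(2\rho+\gamma,\gamma,\eta,\zeta)}\Big)
\]
has finite moments of all orders.
\end{enumerate}
\end{theorem}

\section{A deterministic construction of the Volterra rough path}\label{sec:lift}

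We begin with the lemma that produces the Volterra bounds at both levels.

\begin{lemma}\label{lem:key}
Let $s<t$ and $h=t-s$. Let $f$ be continuous on $[s,t]$, with
$|f_{tr}|\le K(t-r)^\alpha$ for all $r\in[s,t]$. Then
$F^\tau=\int_s^t(\tau-r)^{-\gamma}df_r$, defined for $\tau>t$, extends
continuously to $\tau=t$. For admissible $(\eta,\zeta)$ it satisfies
\begin{align}
|F^\tau|&\lesssim K\,\psi^1_{(\alpha,\gamma)}(\tau,t,s)\le Kh^\rho,
&& t\le\tau,\label{eq:F1}\\
\Var(F;[\tau',\tau])&\lesssim K\,\big((\tau-\tau')\wedge h\big)^\rho,
&& t\le\tau'<\tau,\label{eq:Fvar}\\
|F^\tau-F^{\tau'}|&\lesssim K\,\psi^{1,2}_{(\alpha,\gamma,\eta,\zeta)}(\tau,\tau',t,s),
&& t<\tau'<\tau.\label{eq:F12}
\end{align}
\end{lemma}

\begin{proof}
Apply \eqref{eq:ibp} with $g_r=(\tau-r)^{-\gamma}$, and write
$g_s=\gamma\int_{-\infty}^s(\tau-r)^{-\gamma-1}dr$. With $a=\tau-t$ and $v=t-r$,
this gives
\begin{equation}\label{eq:marchaud}
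F^{t+a}=\gamma\int_0^\infty(a+v)^{-\gamma-1}\big(f_t-f_{(t-v)\vee s}\big)\,dv .
\end{equation}
The increment of $f$ here is at most $K(v\wedge h)^\alpha$, and
\begin{equation}\label{eq:elementary}
\int_0^\infty v^{-\gamma-1}(v\wedge h)^\alpha\,dv
=\Big(\frac1\rho+\frac1\gamma\Big)h^\rho .
\end{equation}
Hence \eqref{eq:marchaud} is continuous in $a\ge0$ and is $\lesssim Kh^\rho$.
Bounding $v\wedge h$ by $h$ shows that it is also at most $Ka^{-\gamma}h^\alpha$.
This proves \eqref{eq:F1}.

Next differentiate \eqref{eq:marchaud} at a point $w>0$. Bounding $v\wedge h$ once
by $h$ and once by $w+v$, we get
\begin{equation}\label{eq:deriv}
|\partial_wF^{t+w}|\lesssim K\int_0^\infty(w+v)^{-\gamma-2}(v\wedge h)^\alpha\,dv
\lesssim K\,w^{-\gamma-1}(w\wedge h)^\alpha .
\end{equation}
We integrate this over $w\in[a,a+b]$, where now $a=\tau'-t$ and $b=\tau-\tau'$.
The integral is $\lesssim Kh^\rho$ by \eqref{eq:elementary}. It is
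$\lesssim Kb^\rho$ because $w^{-\gamma-1}(w\wedge h)^\alpha\le(w-a)^{\rho-1}$. This
proves \eqref{eq:Fvar}. Finally, since $\zeta\le\eta\le1$ and $\zeta\le\rho$, for
$w>a$ we have
\[
w^{\zeta-1}\le a^{\zeta-\eta}(w-a)^{\eta-1},\qquad
w^{-\gamma-\zeta}(w\wedge h)^\alpha\le h^\alpha(a\vee h)^{-\gamma-\zeta}.
\]
Multiplying these bounds and integrating gives \eqref{eq:F12}, as
$1/\eta\le1/(1-\alpha)$.
\end{proof}

Now fix an $\alpha$-H\"older path $x:[0,T]\to\RR^m$ and put $N=\|x\|_\alpha$.
Using Lemma \ref{lem:key} with $f=x$, we define
\begin{equation}\label{eq:z1}
\bz^{1,\tau}_{ts}=\int_s^t(\tau-r)^{-\gamma}\,dx_r
\quad(s\le t\le\tau),\qquad Z_t=\bz^{1,t}_{t0},
\end{equation}
where the value at $\tau=t$ is obtained by continuity. We have
$\delta_u\bz^{1,\tau}_{ts}=0$ for $\tau>t$, and hence also for $\tau=t$. In
particular $Z_{ts}=\bz^{1,t}_{ts}+(\bz^{1,t}_{s0}-\bz^{1,s}_{s0})$, so
\eqref{eq:F1} and \eqref{eq:Fvar} yield
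\begin{equation}\label{eq:Z}
\|Z\|_\rho\lesssim N .
\end{equation}
The second level requires one more path $I$, which plays the role of
$\int Z\otimes dx$.

\begin{prop}\label{prop:lift}
Suppose that $I:[0,T]\to\RR^{m\times m}$ satisfies
\begin{equation}\label{eq:hyp}
|I_{ts}-Z_s\otimes x_{ts}|\le M(t-s)^{\alpha+\rho},\qquad(s,t)\in\Delta_2 .
\end{equation}
Define, by Stieltjes integration and by continuity at $\tau=t$,
\begin{equation}\label{eq:z2}
f^s_t=I_{ts}-\int_s^t\bz^{1,r}_{s0}\otimes dx_r,\qquad
\bz^{2,\tau}_{ts}=\int_s^t(\tau-r)^{-\gamma}\,df^s_r .
\end{equation}
Then $\bz^1$ and $\bz^2$ are continuous on $\{s\le t\le\tau\}$ and satisfy
\eqref{eq:chen}. For all admissible $(\eta,\zeta)$,
\begin{equation}\label{eq:bounds}
\|\bz^1\|_{(\alpha,\gamma,\eta,\zeta)}\lesssim N,\qquad
\|\bz^2\|_{(2\rho+\gamma,\gamma,\eta,\zeta)}
+\|\delta\bz^2\|_{(2\rho+\gamma,\gamma,\eta,\zeta)}\lesssim M+N^2 .
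\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Bounds.} The bound on $\bz^1$ is given by \eqref{eq:F1} and
\eqref{eq:F12}. By \eqref{eq:Fvar}, the path $r\mapsto\bz^{1,r}_{s0}$ has bounded
variation on $[s,T]$, so $f^s$ is well defined. For $s\le v\le w$, the identity
$Z_v-\bz^{1,v}_{s0}=\bz^{1,v}_{vs}$ gives
\[
f^s_{wv}-\bz^{1,v}_{vs}\otimes x_{wv}
=\big(I_{wv}-Z_v\otimes x_{wv}\big)
-\Big(\int_v^w\bz^{1,r}_{s0}\otimes dx_r-\bz^{1,v}_{s0}\otimes x_{wv}\Big).
\]
We estimate the first term on the right by \eqref{eq:hyp}, and the second by
\eqref{eq:ibp} and \eqref{eq:Fvar}. The result is
\begin{equation}\label{eq:local}
|f^s_{wv}-\bz^{1,v}_{vs}\otimes x_{wv}|\lesssim(M+N^2)(w-v)^{\alpha+\rho}.
\end{equation}
Since $|\bz^{1,v}_{vs}|\lesssim N(v-s)^\rho$, the path $f^s$ is $\alpha$-H\"older
on $[s,t]$ with constant $K\lesssim(M+N^2)(t-s)^\rho$. Now apply Lemma
\ref{lem:key} to $f^s$. By Remark \ref{rem:weights}, the factor $(t-s)^\rho$ raises
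the index of the weights from $\alpha$ to $\alpha+\rho=2\rho+\gamma$, which is the
bound on $\bz^2$. The same remark gives the bound on $\delta\bz^2$.

\smallskip\noindent
\emph{Step 2: Chen's relation.} Let $s\le u\le t\le\tau$. The path
$r\mapsto\bz^{1,r}_{us}$ has bounded variation on $[u,t]$ by \eqref{eq:Fvar}, and
$r\mapsto\bz^{1,\tau}_{r0}$ is continuous by \eqref{eq:F1}. So the limit
\eqref{eq:conv} exists by Lemma \ref{lem:stieltjes}, and it equals
$\int_u^t\bz^{1,r}_{us}\otimes d_r\bz^{1,\tau}_{r0}$. On the other hand,
\eqref{eq:z2} shows that $f^s_{ru}-f^u_{ru}=\int_u^r\bz^{1,v}_{us}\otimes dx_v$ for
$r\ge u$. If $\tau>t$, two applications of \eqref{eq:assoc} thus give
\[
\delta_u\bz^{2,\tau}_{ts}=\int_u^t(\tau-r)^{-\gamma}\,d(f^s-f^u)_r
=\int_u^t(\tau-r)^{-\gamma}\,\bz^{1,r}_{us}\otimes dx_r
=\int_u^t\bz^{1,r}_{us}\otimes d_r\bz^{1,\tau}_{r0}.
\]
As $\tau\downarrow t$, we have $\bz^{1,\tau}_{r0}\to\bz^{1,t}_{r0}$ uniformly in
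$r\le t$, by \eqref{eq:Fvar}. In view of \eqref{eq:ibp}, the identity between the
outer terms extends to $\tau=t$.

\smallskip\noindent
\emph{Step 3: Continuity.} By \eqref{eq:ibp}, \eqref{eq:F1} and \eqref{eq:Fvar},
the product \eqref{eq:conv} is $\lesssim N^2(t-u)^\rho(u-s)^\rho$. Together with
\eqref{eq:chen} and \eqref{eq:F1}, this shows that $\bz^1$ and $\bz^2$ are
$\rho$-H\"older in $s$ and in $t$, uniformly in the other variables. The same holds
in $\tau$ by \eqref{eq:Fvar}.
\end{proof}

\section{The Volterra rough path above fractional Brownian motion}\label{sec:fbm}

By Kolmogorov's continuity theorem \cite[Chapter I]{RY}, we may assume that
$N=\|X\|_\alpha$ has moments of all orders for every $\alpha<H$. We apply Section
\ref{sec:lift} with $x=X$, and from now on $\bz^1$ and $\bz^2$ denote the pathwise
objects \eqref{eq:z1} and \eqref{eq:z2}. To prove Theorem \ref{thm:main}, it
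suffices to exhibit a path $I$, not depending on $\alpha$, such that
\begin{enumerate}[label=(\alph*)]
\item the constant $M$ in \eqref{eq:hyp} has moments of all orders;
\item $\bz^1$ and $\bz^2$ are versions of the integrals in Definition
\ref{def:stoch}.
\end{enumerate}

\subsection{The first level}
The following lemma covers $H=\frac12$ as well.

\begin{lemma}\label{lem:wiener}
For $s<t\le\tau$, the random variable \eqref{eq:z1} is almost surely the Wiener
integral of $\phi^\tau=(\tau-\cdot)^{-\gamma}\mathbf 1_{[s,t]}$.
\end{lemma}

\begin{proof}
If $\tau>t$, the Riemann sums of \eqref{eq:z1} are Wiener integrals of step
functions. These converge to $\phi^\tau$ uniformly, hence in $\ch$. As
$\tau\downarrow t$, the functions $\phi^\tau$ increase to $\phi^t$, while
$\|\phi^\tau\|_\ch^2=\EE|\bz^{1,\tau,i}_{ts}|^2$ stays bounded by \eqref{eq:F1}.
Monotone and dominated convergence then give $\phi^\tau\to\phi^t$ in $\ch$, which
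settles the case $\tau=t$.
\end{proof}

\subsection{The second level}
We use Young's theorem \cite{Young}. It states that if $y$ is $\rho$-H\"older, $x$
is $\alpha$-H\"older and $\alpha+\rho>1$, then the Riemann sums of $\int y\,dx$
converge and
\[
\Big|\int_s^ty\,dx-y_sx_{ts}\Big|\lesssim\|y\|_\rho\|x\|_\alpha(t-s)^{\alpha+\rho}.
\]

\begin{proof}[Proof of Theorem \ref{thm:main} for $H>\frac12$]
Increasing $\alpha$ enlarges the admissible set and, by Remark \ref{rem:weights},
strengthens the norms. Since $2H-\gamma>1$, we may therefore assume that
$\alpha+\rho=2\alpha-\gamma>1$. Let $I_t=\int_0^tZ\otimes dX$ be the Young integral.
By \eqref{eq:Z}, condition \eqref{eq:hyp} holds with $M\lesssim N^2$. This is (a).

For (b), fix $(s,t,\tau)\in\Delta_3$. Since $\alpha+\rho>1$, the error in
\eqref{eq:local} does not contribute to the limit of the Riemann sums defining
$\bz^2$. Therefore
\begin{equation}\label{eq:riemann}
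\bz^{2,\tau}_{ts}=\lim_{|\cp|\to0}\sum_{[v,w]\in\cp}Y_v\otimes X_{wv}.
\end{equation}
The path $Y_r=(\tau-r)^{-\gamma}(Z_r-\bz^{1,r}_{s0})$ is $\rho$-H\"older on
$[s,t]$, by \eqref{eq:Z} and \eqref{eq:Fvar}. For $i=j$, the sums in
\eqref{eq:riemann} and \eqref{eq:strato} thus differ by
$O(|\cp|^{\alpha+\rho-1})$. For $i\ne j$, conditionally on $X^i$, the sums in
\eqref{eq:riemann} are Wiener integrals of step functions converging uniformly to
$Y^i\mathbf 1_{[s,t]}$. In both cases the limit is the integral of Definition
\ref{def:stoch}.
\end{proof}

\section{The Volterra rough path above Brownian motion}\label{sec:bm}

\subsection{The It\^o lift}
Let $H=\frac12$ and write $W$ for $X$. The Burkholder--Davis--Gundy inequality
\cite[Chapter IV]{RY} states that, for a continuous adapted process $y$ and
$p\ge1$,
\[
\EE\sup_{r\in[s,t]}\Big|\int_s^ry\otimes dW\Big|^p
\lesssim\EE\Big(\int_s^t|y_r|^2\,dr\Big)^{p/2}.
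\]

\begin{proof}[Proof of Theorem \ref{thm:main} for $H=\frac12$]
The process $Z$ is continuous and adapted. Let $I_t=\int_0^tZ\otimes dW$ be the
continuous It\^o integral, and set
$R_{ts}=I_{ts}-Z_s\otimes W_{ts}=\int_s^tZ_{rs}\otimes dW_r$.

\smallskip\noindent
\emph{Step 1: Proof of} (a). For $n\ge0$, $\ell_n=2^{-n}T$ and
$q\in\{0,\ell_n,\dots,T-\ell_n\}$, put
\[
S_{n,q}=\sup_{q\le r\le(q+2\ell_n)\wedge T}|R_{rq}|,\qquad
S=\sup_{n,q}\ \ell_n^{-\alpha-\rho}S_{n,q}.
\]
The inequality above and \eqref{eq:Z} give
$\EE S_{n,q}^p\lesssim\ell_n^{p(\rho+1/2)}\,\EE N^p$. Bounding the supremum by a
sum, we get
\[
\EE S^p\lesssim\sum_{n\ge0}2^n\ell_n^{p(1/2-\alpha)}<\infty
\qquad\text{whenever } p\big(\tfrac12-\alpha\big)>1 .
\]
Given $s<t$, choose $n$ and $q$ with $\ell_n/2<t-s\le\ell_n$ and
$q\le s<q+\ell_n$. Then $t\le q+2\ell_n$, and
\[
|R_{ts}|=|R_{tq}-R_{sq}-Z_{sq}\otimes W_{ts}|
\le\big(2S+\|Z\|_\rho N\big)\ell_n^{\alpha+\rho}.
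\]
Thus \eqref{eq:hyp} holds with $M\lesssim S+N^2$.

\smallskip\noindent
\emph{Step 2: Proof of} (b). For a continuous adapted integrand of bounded
variation, the Stieltjes and It\^o integrals against a continuous local martingale
coincide, since they are limits of the same Riemann sums. Fix
$(s,t,\tau)\in\Delta_3$ and apply this to both integrals in \eqref{eq:z2}. The
first application shows that $f^s$ is the It\^o integral
\[
f^s=\int_s^\cdot(Z_r-\bz^{1,r}_{s0})\otimes dW_r=\int_s^\cdot\bz^{1,r}_{rs}\otimes dW_r .
\]
The second shows that $\bz^{2,\tau}_{ts}$ is the It\^o integral
$\int_s^tY\otimes dW$.
\end{proof}

\subsection{Concluding remarks}
For $H>\frac12$ the proof gives the pathwise bound
$\|\bz^2\|_{(2\rho+\gamma,\gamma,\eta,\zeta)}\lesssim\|X\|_\alpha^2$ when
$2\alpha-\gamma>1$. It shows that the condition $\gamma<2H-1$ of \cite{HTW} is
exactly Young's condition for the pair $(Z,X)$.

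Like \cite{HTW}, we construct two levels, which is what \cite{HT} requires when
$\rho>\frac13$. We do not treat higher levels or $H<\frac12$. Proposition
\ref{prop:lift} only assumes $\alpha>\gamma$, however, so in rougher cases any path
$I$ satisfying \eqref{eq:hyp} still produces a second level.

\appendix
\section{The Garsia--Rodemich--Rumsey inequality for Volterra norms}\label{app}

Fix $p\ge1$, $0<\zeta<\kappa-\gamma$ and $\zeta\le\eta\le1$. We write
$\psi^1,\psi^{1,2},\|\cdot\|_1,\|\cdot\|_{1,2}$ for the weights and norms of
Definition \ref{def:norms} with $\beta=\kappa$. For $\bz$ continuous on $\Delta_3$,
the functionals of \cite[Definition 3.1]{HTW} are given by
\begin{align*}
(U^\tau_1)^{2p}&=\int_{0<v<w<\tau}
\frac{|\bz^\tau_{wv}|^{2p}}{\psi^1(\tau,w,v)^{2p}}\,\frac{dv\,dw}{(w-v)^2},\\
(U_{1,2})^{2p}&=\int_{\Delta_4}
\frac{|\bz^{rr'}_{wv}|^{2p}}{\psi^{1,2}(r,r',w,v)^{2p}}\,
\frac{dv\,dw\,dr'\,dr}{(w-v)^2(r-r')^2}.
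\end{align*}
Inequalities with a term $\delta\bz$ go back to \cite{Gub}. We replace the
selection of points in \cite{GRR,HTW} by the standard averaging argument from the
proof of Morrey's embedding.

\begin{theorem}\label{thm:grr}
For every $\bz$ continuous on $\Delta_3$,
\begin{equation}\label{eq:grr}
\|\bz\|_1\lesssim\sup_\tau U^\tau_1+\|\delta\bz\|_1,\qquad
\|\bz\|_{1,2}\lesssim U_{1,2}+\|\delta\bz\|_{1,2}.
\end{equation}
In addition,
\begin{equation}\label{eq:grr2}
\|\bz\|_1\lesssim U^T_1+\|\delta\bz\|_1+\|\bz\|_{1,2},\qquad
\|\delta\bz\|_{1,2}\lesssim
\|\delta\bz\|_{(\kappa,\gamma,\eta+\frac1p,\zeta+\frac1p),1,2}.
\end{equation}
\end{theorem}

\begin{remark}
The two bounds on the right give the second inequality of
\cite[Theorem 3.7]{HTW}. Continuity and $\zeta<\kappa-\gamma$ are implicit there,
in the definitions of the quantities involved. The first inequality of that theorem
is printed as $\|\bz\|_1\lesssim U_1^T+\|\delta\bz\|_1$. This fails for
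$\bz^\tau_{ts}=(T-\tau)(t-s)$, where the right-hand side vanishes, because
$U^\tau_1$ need not increase with $\tau$. The two bounds on the left are correct
substitutes. In particular, the sum of the two printed inequalities is true.
\end{remark}

\begin{proof}
\emph{Step 1: Averaging.} Let $g$ be continuous on $\{s\le v<w\le t\}$. Cut $(s,t)$
into consecutive open intervals $J_k$, $k\in\mathbb Z$, of length $2^{-|k|}h/3$,
and pick $v_k\in J_k$. Split $g_{v_nv_{-n}}$ first at $v_0$, then at
$v_{\pm1},v_{\pm2},\dots$, each split producing one term $\delta g$. Letting
$n\to\infty$ and averaging over the $v_k$, we obtain
\begin{equation}\label{eq:chain}
|g_{ts}|\le\sum_{k\in\mathbb Z}\avg_{(v,w)\in Q_k}|g_{wv}|
+3\sum_{k\ge0}\ \sup_{\substack{s\le v<u<w\le t\\ w-v\le2^{-k}h}}|\delta_ug_{wv}|,
\qquad Q_k=J_k\times J_{k+1}.
\end{equation}
On $Q_k$ we have $w-v\le2^{-|k|}h$ and $|Q_k|^{-1}\lesssim(w-v)^{-2}$.

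\smallskip\noindent
\emph{Step 2: Proof of \eqref{eq:grr}.} Suppose that $[v,w]\subset[s,t]$ and
$[r',r]\subset[\tau',\tau]$, with relative lengths at most $\lambda\le1$ and
$\mu\le1$. Then
\[
\psi^1(\tau,w,v)\le\lambda^{\kappa-\gamma}\psi^1(\tau,t,s),\qquad
\psi^{1,2}(r,r',w,v)\le\lambda^{\kappa-\gamma-\zeta}\mu^\eta\,\psi^{1,2}(\tau,\tau',t,s).
\]
Take $g=\bz^\tau$. By Jensen's inequality, the $k$-th average in \eqref{eq:chain} is
$\lesssim2^{-|k|(\kappa-\gamma)}\psi^1(\tau,t,s)U_1^\tau$. The $k$-th supremum obeys
the same bound with $\|\delta\bz\|_1$ in place of $U_1^\tau$. Summing gives
\begin{equation}\label{eq:fixedtau}
|\bz^\tau_{ts}|\lesssim\psi^1(\tau,t,s)\big(U^\tau_1+\|\delta\bz\|_1\big).
\end{equation}
Next take $g=\bz^{\tau\tau'}$. The suprema sum to
$\lesssim\psi^{1,2}(\tau,\tau',t,s)\|\delta\bz\|_{1,2}$. Inside each average, apply
\eqref{eq:chain} again, this time to $(r',r)\mapsto\bz^{rr'}_{wv}$ on
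$[\tau',\tau]$, with rectangles $Q'_l$. This increment is additive, so no new
supremum appears. By Jensen's inequality, the average over $Q_k\times Q'_l$ is
$\lesssim2^{-|k|(\kappa-\gamma-\zeta)-|l|\eta}\psi^{1,2}(\tau,\tau',t,s)U_{1,2}$.
This is summable in $k$ and $l$, which proves \eqref{eq:grr}.

\smallskip\noindent
\emph{Step 3: Proof of \eqref{eq:grr2}.} Let $a=\tau'-t$ and cut $[\tau',\tau]$ at
the points $t+2^ka$. Since $\zeta,\gamma>0$,
\begin{equation}\label{eq:dyadic}
|\bz^{\tau\tau'}_{ts}|\le\|\bz\|_{1,2}\sum_{k\ge0}
(2^ka)^\zeta h^\kappa(2^ka\vee h)^{-\gamma-\zeta}
\lesssim\|\bz\|_{1,2}\,\psi^1(\tau',t,s).
\end{equation}
Combining \eqref{eq:fixedtau} and \eqref{eq:dyadic} at $\tau=T$ gives the first
bound. For the second, shifting $(\eta,\zeta)$ by $1/p$ multiplies $\psi^{1,2}$ by
$(b/(a\vee h))^{1/p}$, which settles the case $b\le a\vee h$. If $b>a\vee h$, then
$\psi^1(\tau',t,s)\le\psi^{1,2}(\tau,\tau',t,s)$, and we apply the argument of
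\eqref{eq:dyadic} to $\delta\bz$ with the shifted exponents.
\end{proof}

\end{document}
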